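# Verifying Quantum Fourier Circuits of Every Size with Phase Automata

Claude

*Autonomous unpublished manuscript*

We give decision procedures for the parameterized verification of quantum circuits that contain the quantum Fourier transform (QFT). Such circuits have quadratically many long-range gates with size-dependent angles, and the finite-state models used so far cannot describe them. We introduce *phase automata*, whose weights are trigonometric polynomials in bounded real registers, and prove that their equivalence is decidable. As a consequence, one can decide whether two circuit families agree at all sizes when they consist of finite-state gates, bit reversals, and a total of two layers of QFTs. Any number of further QFTs may occur in arithmetic blocks, which we show how to recognize and convert into finite transducers. The procedures cover the QFT itself, phase estimation with a symbolic phase, and the adders of Draper and Beauregard. They also allow registers to be cut into segments of arbitrary lengths. In that setting we prove that equivalence is undecidable for four layers, and that input-output correctness is decidable for one layer and undecidable for two.

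## 1 INTRODUCTION

A quantum algorithm is written once and run at many sizes. Its code takes a number $n$ and emits a circuit, and checking some values of $n$ leaves all others open. *Parameterized verification* asks for one automatic check that covers every $n$. Abdulla et al. [1] obtained such checks for several circuit families using level-synchronized tree automata (LSTAs). They named two obstacles to going further, the gate $H^{\otimes n}$ and the QFT. Weighted automata have since removed the first [2, 9]. The second has remained: the QFT transducer of [2] grows with $n$, and the programs of [9] exclude the QFT.

This gap affects phase estimation, Shor's algorithm, and Fourier arithmetic. Larger automata cannot close it. The $n$-qubit QFT involves a primitive $2^n$-th root of unity, whereas all values of a weighted automaton lie in one finitely generated field.

*Example 1.* Draper's circuit [13] adds $a$ to $b$ by applying the QFT to $b$, rotating its qubits under the control of $a$, and applying the inverse QFT. Write $e(t)=e^{2\pi i t}$ and number bits from the least significant one. Summing over the Fourier basis gives the amplitude of the result $y$ as

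$$\prod_{j=1}^n\frac{1+e(\theta_j)}2,\qquad\text{where }\theta_0=0,\quad \theta_j=\frac{\theta_{j-1}+a_j+b_j-y_j}{2}.\tag{1}$$

The circuit is correct if this is $1$ for $y=a+b \bmod 2^n$ and $0$ otherwise. We must therefore compare a two-state ripple-carry automaton with a machine that has a real register. The register takes infinitely many values, but it never leaves $[-1,2]$. □

*Symbolic representation.* Phase automata (Section 3) generalize (1). They have real registers with affine updates, confined to a box, and matrix weights that depend on the registers through $e(\cdot)$.

*Deciding equivalence.* Our central result is that equivalence of phase automata is decidable (Theorem 7). Hilbert's basis theorem does not apply, since the weights $e(\theta),e(\theta/2),e(\theta/4),\dots$ generate a non-Noetherian ring. We use instead the fact that decreasing chains of *analytic* sets stabilize on compact sets. Without the box, the problem is undecidable.

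*Parameterized verification.* We derive three decision procedures, each valid for all sizes at once.

- Linear identities are decidable between circuits with any number of QFTs, provided each QFT is tied to an input, an output, or a measurement in the sense of Definition 5 (Corollary 11).
- Equivalence is decidable for circuits with arbitrary finite-state gates, bit reversals, and a total of two layers of QFTs and inverse QFTs (Corollary 13).
- It is decidable whether a circuit of the first kind permutes the basis states. If it does, it is a finite transducer that we can compute. Any number of such blocks may be added to circuits of the second kind (Theorem 14).

To our knowledge, these are the first decision procedures for parameterized circuits that contain the QFT. Theorem 15 shows that, in our circuit model, some restriction on the use of QFTs is necessary.

## 2 PRELIMINARIES

All constants are algebraic numbers, with which one can compute exactly. A tuple of words of equal length is read as one word over the product alphabet. A total length-preserving function on words is *regular* if its graph is a regular language. Regular functions are closed under pairing and composition.

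### 2.1 Families of States and Operators

Qubits are arranged in a fixed number $r$ of *rows* and a variable number $n$ of *columns*. A basis state is a word $x\in\Gamma^n$, where $\Gamma=\{0,1\}^r$, and $x^p$ denotes its row $p$. Single ancilla qubits can be kept in the first column of extra rows.

An instance is selected by a *parameter word* $\mu$ from a given regular language $L\subseteq\Pi^+$, and $n=|\mu|$. This word may carry classical operands, measurement outcomes, a register layout, or only its length.

A *family* $A$ assigns to each $\mu\in L$ a matrix $A_\mu$ indexed by $\Gamma^n$. Products, adjoints, and equalities of families are understood for each $\mu\in L$. A family of states $\psi$ is identified with $|\psi_\mu\rangle\langle0\cdots0|$. The *triple* $\{\psi\}\,C\,\{\psi'\}$ holds if $C\psi=\psi'$. This is the functional reading of triples used in [2].

### 2.2 Quantum Gates

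**Finite-state gates.** A *weighted automaton* assigns to a word $w$ the number $\alpha M_{w_1}\cdots M_{w_n}\beta$, for a row vector $\alpha$, matrices $M_a$, and a column vector $\beta$. A family $A$ is *finite-state* if a weighted automaton computes $(\mu,x,y)\mapsto\langle y|A_\mu|x\rangle$ for $\mu\in L$. Such families are closed under sums, products, and adjoints. The models of [1, 2, 9] describe families of this kind.

Borrowing a word from [9], we call a unitary finite-state family a *ladder*. Examples are $H^{\otimes n}$, staircases of local gates, multi-controlled gates, and ripple-carry arithmetic.

**Reversals.** A *reversal* reverses the order of the qubits in one row.

**Fourier gates.** Fix $\sigma\subseteq\Pi$. Cut the columns into *segments*, which begin at column $1$ and at every $j$ with $\mu_j\in\sigma$. Write $i\sim j$ if $i$ and $j$ lie in the same segment. For $x,y\in\{0,1\}^n$ put

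$$\Phi(x,y)=\sum_{i\le j,\ i\sim j}x_iy_j\,2^{i-j-1}.$$

The *Fourier gate* $F$ acts on one row by $\langle y|F|x\rangle=2^{-n/2}e(\Phi(x,y))$.

If $\sigma=\emptyset$, then $\Phi(x,y)\equiv 2^{-n}(\sum_i x_i2^{i-1})(\sum_j y_j2^{n-j})$ modulo $1$. So $F$ is the QFT without its final swaps, and $F$ followed by a reversal is the QFT proper. In general, $F$ applies this transform to each segment. As $\mu$ varies, one gate can thus describe the Fourier transforms of all finite abelian $2$-groups.

The *phase adder* $D^{p,q}$ multiplies $|x\rangle$ by $e(\Phi(x^p,x^q))$. Example 1 is the circuit $F^\dagger D^{1,2}F$ with $F$ on row 2.

A *Fourier layer* applies to each row a Fourier gate, the adjoint of one, or the identity. Different rows may use different sets $\sigma$.

## 3 PHASE AUTOMATA

A *trigonometric polynomial* on $\mathbb R^k$ is a finite sum $\sum_\nu c_\nu\, e(\nu\cdot\theta)$ with algebraic coefficients $c_\nu$ and frequencies $\nu\in\mathbb Q^k$. These functions form a ring that is closed under conjugation and rational affine substitutions.

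To allow symbolic angles, we let automata and families depend on real parameters $\gamma\in[0,1]^\ell$. Equalities must then hold for all $\gamma$.

*Definition 2.* A *phase automaton* (PA) over an alphabet $\Sigma$ is a tuple $\mathcal A=\langle B,\iota,(\varphi_a)_{a\in\Sigma},\alpha,(M_a)_{a\in\Sigma},\beta\rangle$, where

1. $B\subseteq\mathbb R^k$ is a compact box with rational corners, holding the values of $k$ *registers*;
2. $\iota\colon[0,1]^\ell\to B$ and the *updates* $\varphi_a\colon B\to B$ are rational affine maps;
3. $\alpha$ is a constant $1\times d$ vector, and the $d\times d$ matrices $M_a$ and the $d\times1$ vector $\beta$ have trigonometric polynomials on $\mathbb R^k$ as entries.

On a word $w=w_1\cdots w_n$, the registers take the values $\theta_0=\iota(\gamma)$ and $\theta_j=\varphi_{w_j}(\theta_{j-1})$. The *value* of $w$ is

$$\mathcal A(w)=\alpha\,M_{w_1}(\theta_0)\,M_{w_2}(\theta_1)\cdots M_{w_n}(\theta_{n-1})\,\beta(\theta_n).$$

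A *phase series* is a function $f(w)=\mathcal A(w,g(w))$, where $\mathcal A$ is a PA and $g$ is a regular function, called the *annotation*. The annotation lets a register read the result of a classical computation.

**Lemma 3.** *Phase series include the functions computed by weighted automata. They are effectively closed under linear combinations, pointwise products, conjugation, and letter-to-letter substitution in the argument. One may assume that $\mathcal A(w,z)=0$ whenever $z\ne g(w)$.*

*Proof.* Weighted automata are the case $k=0$. For sums and products, pair the annotations, take the product of the boxes, and take the direct sum or Kronecker product of the weights. Conjugation acts on the weights, and substitution relabels the letters. For the last claim, multiply $\mathcal A$ by a deterministic automaton for the graph of $g$. □

## 4 USING PHASE AUTOMATA TO DESCRIBE CORRECTNESS PROPERTIES

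A correctness property will be an identity between phase series, some of which give the entries of a circuit. Multiplying by the indicator of a regular language restricts the identity to chosen instances and inputs.

### 4.1 The Fourier Transform

The entries of $F$ are computed with $d=1$ and one register in $[0,1]$, initially $0$. At column $j$, set

$$\theta_j=\begin{cases}x_j/2&\text{if }\mu_j\in\sigma,\\(\theta_{j-1}+x_j)/2&\text{otherwise,}\end{cases}\tag{2}$$

and use the weight $e(y_j\theta_j)/\sqrt2$. By induction, $\theta_j=\sum_{i\le j,\,i\sim j}x_i2^{i-j-1}$, so the value is $2^{-n/2}e(\Phi(x,y))$. This PA can serve as the specification for gate-level QFT code. Recurrence (2) is that of the semiclassical QFT of Griffiths and Niu [15].

### 4.2 Phase Estimation

For every $n$, each eigenphase $\omega\in[0,1]$ has the form $\omega=2^{-n}(\gamma+\sum_i\mu_i2^{i-1})$ with $\mu\in\{0,1\}^n$ and $\gamma\in[0,1]$. On an eigenvector, phase estimation applies $H^{\otimes n}$ to $|0^n\rangle$, then $\mathrm{diag}(1,e(2^{n-j}\omega))$ to each qubit $j$, and then $F^\dagger$. Modulo $1$, the angle $2^{n-j}\omega$ is the register value $\theta_j=(\theta_{j-1}+\mu_j)/2$ with $\theta_0=\gamma$.

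Let $A$ be the amplitude of the outcome $y$, and let $\delta=\omega-2^{-n}\sum_i y_i2^{i-1}$ be its error. The textbook formula for $A$ reads

$$2^n\,(1-e(\delta))\,A=1-e(\gamma).$$

Here $\delta$ is the final value of the register $\theta\mapsto(\theta+\mu_j-y_j)/2$ started at $\gamma$, and $e(\gamma)$ needs only a constant register. So the formula, for all $n$, $y$, and $\omega$, is a single identity between phase series.

### 4.3 Equivalence Checking

Suppose the entries of two nonzero families are phase series $f$ and $f'$. The families are equal iff $f-f'=0$. They are equal up to a factor depending on the instance iff

$$f(\mu,x,y)\,f'(\mu,x',y')=f(\mu,x',y')\,f'(\mu,x,y).\tag{3}$$

## 5 QUANTUM GATE OPERATIONS

Composing two gates means summing over the basis state between them. A PA cannot sum over bits that feed its registers, so we record which bits those are.

### 5.1 Single Gates

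A family $G$ is *driven* by a set of its input and output rows if a PA computes $(\mu,x,y)\mapsto\langle y|G_\mu|x\rangle$ for $\mu\in L$, with updates that depend only on the letter of $\mu$ and the bits of those rows. We call these rows the *drivers*. Taking the adjoint exchanges input and output drivers.

Gate-level code is covered by the following *sweep*. Here $V,V'$ are unitaries on one column, $p,q$ are rows, and $\rho_0,\rho$ are rational with $|\rho|<1$.

> **for** $j=n$ **down to** $1$:
> &emsp;apply $V$ to column $j$;
> &emsp;**for** $i=1$ **to** $j-1$: apply the controlled phase $e(\rho_0\rho^{j-i})$ to qubits $(p,i)$ and $(q,j)$;
> &emsp;apply $V'$ to column $j$.

The usual QFT circuit has $p=q$, $V=H$ on that row, $V'=I$, and $\rho_0=\rho=\frac12$.

**Lemma 4.** *Finite-state families need no drivers. A Fourier gate on row $p$, the phase adder $D^{p,q}$, and the sweep above are driven by input row $p$.*

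*Proof.* The first claim is immediate. For $F$, see Section 4.1. For $D^{p,q}$, feed (2) with row $p$ and use the weight $e(x^q_j\theta_j)$. In both cases the weight is $0$ if a row that should be unchanged differs between $x$ and $y$.

Now run the sweep on a basis state $x$. When iteration $j$ starts, each column $i<j$ still holds $x_i$. The inner loop therefore acts on column $j$ as the gate $\Delta(\theta_{j-1})$ that multiplies by $e(\theta_{j-1})$ if qubit $(q,j)$ is $1$, where

$$\theta_0=0,\qquad \theta_j=\rho\,(\theta_{j-1}+\rho_0x^p_j).$$

Use the weight $\langle y_j|V'\Delta(\theta_{j-1})V|x_j\rangle$ and the box $|\theta|\le|\rho_0|/(1-|\rho|)$. □

### 5.2 Anchored Circuits

Let $C=G_N\cdots G_1$, where each gate is given with its drivers and need not be unitary. A *path* is a sequence of basis states $z_0,\dots,z_N$, with weight $\prod_t\langle z_t|G_t|z_{t-1}\rangle$. The entry $\langle y|C|x\rangle$ is the total weight of the paths with $z_0=x$ and $z_N=y$ (cf. [3]). A *track* is one row of one $z_t$.

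*Definition 5.* The *anchored* tracks are generated by two rules.

1. All rows of $z_0$ and $z_N$ are anchored.
2. A row of $z_{t-1}$ or $z_t$ is anchored if $G_t$ comes with a regular function that computes this row from $\mu$ and from anchored rows of $z_{t-1},z_t$, whenever $\langle z_t|G_t|z_{t-1}\rangle\neq0$.

The circuit is *anchored* if all drivers of all its gates are anchored.

Rule 2 carries anchoring, in both directions, across rows that a gate ignores or uses only as controls, and across regular permutations of basis states. It also applies to the preparation of a basis state given by $\mu$, and to a measurement whose outcome is recorded in $\mu$.

The circuits of Example 1 and Section 4.2 are anchored. So is $F^\dagger SF$ for every finite-state $S$. So is any sequence of ladders and gates $F^\dagger$ in which each $F^\dagger$ is followed by a measurement of its row.

**Theorem 6.** *If $C$ is anchored, one can construct a phase series that equals $\langle y|C_\mu|x\rangle$ for $\mu\in L$ and $0$ for $\mu\notin L$.*

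*Proof.* Induction on the rules gives a regular function $g$ such that, on every path of nonzero weight from $x$ to $y$, the tuple of anchored tracks equals $g(\mu,x,y)$. We use $g$ as the annotation.

Let $\mathcal A^t$ be the PA of $G_t$. The new PA has the registers of all the $\mathcal A^t$ and reads letters $(\pi,a,b,c)$, where $c$ is a letter of the annotation. Every driver bit occurs in $c$, so each $\mathcal A^t$ can update its registers from $\pi$ and $c$. Put $\alpha=\bigotimes_t\alpha^t$, $\beta=\bigotimes_t\beta^t$, and

$$M_{(\pi,a,b,c)}=\sum_{u_0,\dots,u_N}\ \bigotimes_{t=1}^N M^t_{(\pi,u_{t-1},u_t)}.$$

The sum ranges over the columns $u_t\in\Gamma$ that have $u_0=a$ and $u_N=b$ and agree with $c$ on the anchored tracks.

Expanding the product of these matrices gives one term for each path from $x$ to $y$ whose anchored tracks are $g(\mu,x,y)$. On each such path, the registers of $\mathcal A^t$ take the values that the new PA computes. The term is therefore the weight of the path. All other paths have weight $0$. Finally, multiply by the indicator of $L$. □

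## 6 ALGORITHMS FOR PHASE AUTOMATA

We use two classical results.

- *The Noetherian property.* Let $g_1,g_2,\dots$ be holomorphic on $\mathbb C^N$ and let $Y\subseteq\mathbb C^N$ be compact. Then there is an $m$ such that every common zero of $g_1,\dots,g_m$ in $Y$ is a zero of all $g_i$. This is the strong Noetherian property of coherent analytic sheaves [11, Ch. II, §3], [14, Ch. 5], applied to the ideal sheaves $(g_1,\dots,g_m)$.
- *Tarski's theorem* [23]. The first-order theory of the ordered field of reals, with real algebraic constants, is decidable.

### 6.1 Zeroness Testing

Fix a PA $\mathcal A$. For each word $s$, define a vector $h_s$ of trigonometric polynomials by

$$h_\varepsilon=\beta,\qquad h_{as}(\theta)=M_a(\theta)\,h_s(\varphi_a(\theta)).$$

A *configuration* is a pair $(\theta,v)\in B\times\mathbb C^{1\times d}$. It assigns the value $v\,h_s(\theta)$ to $s$, and $\mathcal A(s)=\alpha\,h_s(\iota(\gamma))$. Let

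$$Z_m=\{(\theta,v)\in B\times\mathbb C^{1\times d}\mid v\,h_s(\theta)=0\text{ for all }|s|\le m\}.$$

> **Algorithm 1:** Zeroness of a phase automaton
> 1. $m:=0$;
> 2. **while** $Z_m\ne Z_{m+1}$ **do** $m:=m+1$;
> 3. **if** some $s$ with $|s|\le m$ has $\alpha\,h_s(\iota(\gamma))\not\equiv0$ **then return** $s$, **else return** "zero".

**Theorem 7.** *For every PA one can compute an $m$ such that each configuration in $Z_m$ assigns $0$ to all words. Zeroness and equality of phase series are decidable, and a counterexample can be computed when one exists.*

*Proof.* ⟨One repetition suffices⟩ Let $\mathrm{step}_a(\theta,v)=(\varphi_a(\theta),vM_a(\theta))$. This maps configurations to configurations because $\varphi_a(B)\subseteq B$. By the definition of $h_{as}$,

$$Z_{m+1}=Z_0\cap\bigcap_{a\in\Sigma}\mathrm{step}_a^{-1}(Z_m).$$

Hence $Z_m=Z_{m+1}$ implies $Z_m=Z_{m'}$ for all $m'\ge m$.

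⟨Termination⟩ Each function $(\theta,v)\mapsto v\,h_s(\theta)$ extends holomorphically to $\mathbb C^{k+d}$. List these functions by increasing $|s|$ and apply the Noetherian property to the compact set $Y=B\times\{v\mid\|v\|\le1\}$. It follows that $Z_m\cap Y$ is eventually constant. The equations are linear in $v$, so $Z_m$ itself is eventually constant.

⟨The test on Line 2⟩ Choose an integer $N$ that exceeds every side length of $B$ and clears the denominators of all frequencies in the $h_s$ with $|s|\le m+1$. Put $\zeta_i=e(\theta^{(i)}/N)$, where $\theta^{(i)}$ is the $i$-th register.

As $\theta$ ranges over $B$, the point $\zeta$ ranges over a product of closed arcs of the unit circle whose endpoints are roots of unity. This set is defined by explicit polynomial equations and inequalities with algebraic coefficients. Each entry of these $h_s$ is a polynomial in $\zeta$ and $\bar\zeta$. After we separate real and imaginary parts, $Z_m\subseteq Z_{m+1}$ becomes a sentence that Tarski's procedure decides.

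⟨The test on Line 3⟩ The function $\alpha\,h_s(\iota(\gamma))$ is a trigonometric polynomial in $\gamma$. It vanishes on $[0,1]^\ell$ iff all its coefficients are $0$. If it does not vanish, a search finds a rational $\gamma$ at which it is nonzero. If it vanishes for all $|s|\le m$, then every initial configuration lies in $Z_m$, and $\mathcal A$ is zero.

⟨Phase series⟩ By Lemma 3, equality reduces to the zeroness of one phase series, and this reduces to the zeroness of a PA that vanishes on wrong annotations. □

*Example 8.* We run Algorithm 1 on Example 1, reading the letters $c=a_j+b_j-y_j\in\{-1,0,1,2\}$. The ripple-carry automaton starts in carry $0$ and moves from carry $\kappa$ to $(\kappa+c)/2$ if this is an integer. Both states accept. The difference automaton has $B=[-1,2]$, vectors $v=(u,v_0,v_1)$, $\alpha=(1,1,0)$, and $\beta=(1,-1,-1)^T$.

Words of length one give

$$v_0=u\,\frac{1+e(\theta/2)}2,\qquad v_1=u\,\frac{1-e(\theta/2)}2.$$

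Imposing these equations again after the letters $0$ and $1$ gives, for $u\ne0$,

$$(1+e(\tfrac\theta2))(1-e(\tfrac\theta4))=0,\qquad(1-e(\tfrac\theta2))(1+e(\tfrac{\theta+1}4))=0.$$

The common solutions in $B$ are $0$ and $1$. So $Z_2$ is contained in the set of configurations of the forms $(\theta,\mathbf 0)$, $(0,(u,u,0))$, and $(1,(u,0,u))$. This set lies in $Z_0$ and is closed under all steps, so it equals both $Z_2$ and $Z_3$. It contains the initial configuration, and the adder is correct for all $n$.

The algorithm has discovered that the phase register holds the carry. Without the box it would never stop, since $(2^m,(1,1,0))$ would lie in $Z_m\setminus Z_{m+1}$. □

### 6.2 Reduction to Finite Automata

**Theorem 9.** *Let $f$ be a phase series without real parameters and let $\Lambda$ be a finite set of algebraic numbers. It is decidable whether all values of $f$ lie in $\Lambda$. If they do, each language $f^{-1}(\lambda)$ is regular and can be computed.*

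*Proof.* Test whether $\prod_{\lambda\in\Lambda}(f-\lambda)=0$. Suppose so, and let $\mathcal A$ be a PA for $f$ that vanishes on wrong annotations. Its values lie in $\Lambda\cup\{0\}$.

Apply Theorem 7 to the direct sum of two copies of $\mathcal A$ with separate registers, and let $m$ be the resulting bound. The configuration $((\theta,\theta'),(v,-v'))$ assigns $v\,h_s(\theta)-v'h_s(\theta')$ to $s$. So two configurations of $\mathcal A$ that agree on all words of length at most $m$ agree on all words.

Consequently, the finite table $(\mathcal A(ws))_{|s|\le m}$ determines the function $s\mapsto\mathcal A(ws)$. There are finitely many such tables. They are the states of a deterministic automaton with output that computes $\mathcal A$, and a breadth-first search constructs it. Intersect its languages with the graph of the annotation and project the annotation away. □

### 6.3 Comparison with Weighted Automata

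**Theorem 10.**

1. *The QFT is not finite-state, even with arbitrary complex weights.*
2. *Zeroness is undecidable if the box $B$ is replaced by $\mathbb R^k$.*
3. *Zeroness of PAs is Ackermann-hard.*

*Proof.* (1) The ratio $\langle0\cdots01|F|10\cdots0\rangle/\langle0^n|F|0^n\rangle$ is $e(2^{-n})$. A finitely generated field contains only finitely many roots of unity.

For (2) and (3), let the letters be the transitions of a counter machine, and let the matrices check its control flow. We choose weights so that a word has a nonzero value iff it is a run to the target state.

(2) Store a counter $c$ as $\theta=2^c$, and increment or decrement it by doubling or halving. The weight $1-e(\theta/2)$ is nonzero iff $c=0$. The weight $1+e(\theta/2)$ is nonzero iff $c>0$, and we include it in every decrement. This simulates two-counter machines, whose halting problem is undecidable [17].

(3) Control-state reachability is Ackermann-hard for machines with increments, resets, and decrements that block at zero [19]. The same problem is used for polynomial automata in [5]. Store $c$ in two registers $\theta,\theta'\in[0,\frac12]$, both initially $\frac12$, with $\theta=2^c\theta'$. An increment halves $\theta'$, and a reset copies $\theta$ to $\theta'$. A decrement has weight $e(\theta)-e(\theta')$ and halves $\theta$. □

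## 7 PARAMETERIZED VERIFICATION OF FOURIER CIRCUITS

Lemma 3 and Theorems 6 and 7 give the following.

**Corollary 11.** *It is decidable whether a linear combination of anchored circuits has the entries prescribed by a given phase series, for all $\mu\in L$ and all values of the real parameters.*

This covers the properties in Section 4. We now turn to circuits that need not be anchored.

### 7.1 Verification of Circuits with Two Fourier Layers

**Theorem 12.** *Let $K,K'$ be Fourier layers, and let $S,S'$ be products of finite-state families and reversals. It is decidable whether $K'SK=S'$.*

*Proof.* ⟨Rearranging the layers⟩ Write $K=F_1F_2^\dagger$ and $K'=F_3F_4^\dagger$, where each $F_i$ is a product of Fourier gates on distinct rows. The rows of $F_1$ and $F_2$ are disjoint, as are those of $F_3$ and $F_4$. By unitarity, $K'SK=S'$ is equivalent to

$$F_4^\dagger\,S\,F_1=F_3^\dagger\,S'\,F_2.\tag{4}$$

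On both sides, the gates on the right are driven by the input and those on the left by the output. If there are no reversals, both sides are anchored and Corollary 11 applies.

⟨Folding⟩ To handle reversals, let $c=\lceil n/2\rceil$. Form a grid with $2r$ rows and $c$ columns, whose column $j$ consists of the old columns $j$ and $n+1-j$. If $n$ is odd, pair column $c$ with a dummy column on which all gates act as the identity. Fold $\mu$ in the same way, with a blank for the dummy. The folded language $L$ is regular.

A reversal now swaps two qubits within each column, except where the dummy occurs, so it is finite-state. A finite-state family remains finite-state, because

$$\alpha M_1\cdots M_n\beta=(\alpha\otimes\beta^T)\prod_{j=1}^c\big(M_j\otimes M_{n+1-j}^T\big)\ \mathrm{vec}(I),$$

where the dummy contributes the identity matrix. So $S$ and $S'$ are finite-state on the folded grid.

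⟨Splitting a Fourier gate⟩ Let $F^{\mathrm{lo}}$ and $F^{\mathrm{hi}}$ be the Fourier gates on the old columns $1,\dots,c$ and $c+1,\dots,n$, with the induced segments. Let $T$ multiply the basis state $z$ of the row by $e(\theta\eta)$, where

$$\theta=\sum_{i\le c,\ i\sim c}z_i2^{i-c-1},\qquad\eta=\sum_{j>c,\ j\sim c}z_j2^{c-j}.$$

For $z=x_1\cdots x_c\,y_{c+1}\cdots y_n$, the product $\theta\eta$ is the sum of the terms of $\Phi(x,y)$ with $i\le c<j$. This gives the Cooley–Tukey factorization [10]

$$F=F^{\mathrm{lo}}\,T\,F^{\mathrm{hi}}.$$

We determine the drivers of the three factors on the folded grid.

- $F^{\mathrm{lo}}$ is driven by its *input*, using (2).
- $F^{\mathrm{hi}}$ is driven by its *output*. Its old columns are read in the order $n,n-1,\dots,c+1$. Before column $i$, keep $\eta_i=\sum_{j>i,\,j\sim i}y_j2^{i-j}$, starting from $\eta_n=0$. Use the weight $e(x_i(\eta_i+y_i)/2)/\sqrt2$. Then set $\eta_{i-1}=0$ if $\mu_i\in\sigma$, and $\eta_{i-1}=(\eta_i+y_i)/2$ otherwise.
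- $T$ is diagonal and is driven by the bits of $z$. The two recurrences just used, fed with $z$, end with the values $\theta$ and $\eta$. They have the forms $\theta\mapsto a\theta+b$ and $\eta\mapsto a'\eta+b'$, where $a,b,b'\in\{0,\frac12\}$ and $a'\in\{0,\frac12,1\}$, the value $1$ being for the dummy. Keep their product in a third register with the update
$$\xi\mapsto aa'\xi+ab'\theta+a'b\,\eta+bb'.$$
These updates are affine and preserve $[0,1]^2\times[0,2]$. The final weight is $e(\xi)$.

⟨Rearranging again⟩ Factor each $F_i$ row by row as $F_i^{\mathrm{lo}}T_iF_i^{\mathrm{hi}}$. Multiply (4) on the left by $F_3^{\mathrm{hi}}F_4^{\mathrm{hi}}$ and on the right by $(F_1^{\mathrm{hi}}F_2^{\mathrm{hi}})^\dagger$. Gates on disjoint rows commute, so (4) is equivalent to

$$T_4^\dagger\,\big(F_3^{\mathrm{hi}}F_4^{\mathrm{lo}\dagger}\big)\,S\,\big(F_1^{\mathrm{lo}}F_2^{\mathrm{hi}\dagger}\big)\,T_1
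=T_3^\dagger\,\big(F_4^{\mathrm{hi}}F_3^{\mathrm{lo}\dagger}\big)\,S'\,\big(F_2^{\mathrm{lo}}F_1^{\mathrm{hi}\dagger}\big)\,T_2.\tag{5}$$

The $T_i$ are diagonal, so anchoring passes through them. Within each parenthesis, the gates act on disjoint rows. Those to the right of $S$ and $S'$ are driven by their inputs, and those to the left by their outputs. Both sides of (5) are thus anchored, and Corollary 11 applies. □

**Corollary 13.** *For circuits built from ladders, reversals, and Fourier layers, the following are decidable:*

1. *equivalence of two circuits with at most two Fourier layers in total, either exactly or up to a global phase that may depend on the instance;*
2. *validity of $\{\psi\}\,C\,\{\psi'\}$, where $C$ has at most one Fourier layer and $\psi,\psi'$ are finite-state.*

*Proof.* (1) Write $C_2^\dagger C_1=S_2K'S_1KS_0$, where the $S_i$ are products of ladders and reversals. Then $C_1=C_2$ iff $K'S_1K=S_2^\dagger S_0^\dagger$. The circuits agree up to a phase iff the two sides of (5) are proportional, which we test by (3).

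(2) For $C=S_1K'S_0$, the triple holds iff $K'(S_0\psi)=S_1^\dagger\psi'$. □

### 7.2 Verification of Fourier Arithmetic

Arithmetic circuits enter and leave the Fourier basis many times. A *classical block* is an anchored unitary circuit without real parameters whose entries are all $0$ or $1$.

**Theorem 14.** *It is decidable whether an anchored unitary circuit without real parameters is a classical block. Every classical block equals a ladder, which can be computed. Hence Corollary 13 remains true for circuits that also contain any number of classical blocks, whose Fourier gates are not counted.*

*Proof.* Apply Theorem 9 with $\Lambda=\{0,1\}$ to the series $f$ from Theorem 6. A deterministic automaton for $f^{-1}(1)$ is a weighted automaton for the block. Replace every block by its ladder. □

The user does not have to say what the blocks compute. For example, Beauregard's modular adder [4], conjugated by the QFT, has six Fourier gates. They form three blocks $F^\dagger(\cdots)F$ that enclose phase adders and are separated by ladders. Some of the phase adders are controlled by single qubits, which a PA remembers in its finite state. Each block is classical, so correctness of the adder for all sizes, moduli, and operands is an instance of Theorem 14.

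Theorem 9 also handles set-based triples in the style of [1]. Suppose that $C\psi$ is anchored and has no real parameters. Let the postcondition be a set $\{\psi'_\nu\mid\nu\in L'\}$ with finitely many amplitudes, each taken on a regular set of pairs $(\nu,y)$, as for an LSTA with choice sequence $\nu$. First test whether $C\psi$ has only these amplitudes. If it does, the statement

$$\forall\mu\in L\ \ \exists\nu\in L'\ \ \forall y\colon\ \langle y|C_\mu\psi_\mu\rangle=\langle y|\psi'_\nu\rangle,$$

over words of equal length, involves only regular relations. It is decided by projection and complementation.

### 7.3 Undecidability with More Layers

**Theorem 15.** *For circuits built from ladders and Fourier layers, the following are undecidable:*

1. *whether a circuit with four Fourier layers equals the identity;*
2. *validity of $\{\psi\}\,C\,\{\psi\}$, where $C$ has two Fourier layers and $\psi$ is a finite-state family of basis states.*

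*Proof.* The gates $F$ and $F^\dagger$ can measure the distances from a column to the two ends of its segment. We use this to locate midpoints, and midpoints to simulate counters.

⟨Counters as midpoints⟩ Take a two-counter machine started with both counters at zero. Each transition adds $\delta^h\in\{-1,0,1\}$ to counter $h\in\{1,2\}$ and may first require a counter to be zero or positive. Put $\delta^0=0$. We may assume that the first transition changes no counter and that halting takes at least two transitions.

A *candidate* consists of a control path $\tau_0,\dots,\tau_{N-1}$ from the initial to the halting state, with effects $\delta^h_t$, and of *marker* columns $m^h_0<\dots<m^h_N$ for $h=0,1,2$. We require:

- **(C1)** $m^0_t\le m^h_t$ for all $t$, and $m^h_t<m^0_{t+1}$ for $t<N$;
- **(C2)** $m^h_0=m^0_0$ and $m^h_1=m^0_1$;
- **(C3)** $m^h_t=m^0_t$ if $\tau_t$ requires counter $h$ to be zero, and $m^h_t\ne m^0_t$ if it requires it to be positive;
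- **(C4)** $m^h_{t+1}-m^h_{t-1}$ is even for $0<t<N$.

For $0<t<N$, define the interval $J^h_t=[m^h_{t-1},m^h_{t+1}]$ and the column $o^h_t=m^h_t+\delta^h_t-\delta^h_{t-1}$. A candidate is *good* if every $o^h_t$ is the midpoint of $J^h_t$.

In a good candidate, $m^h_{t+1}-m^h_t-2\delta^h_t$ does not depend on $t$. By (C2) and $\delta^h_0=0$, it does not depend on $h$ either. Hence

$$m^h_t-m^0_t=2\sum_{s<t}\delta^h_s,$$

and (C1) and (C3) say that the path is a halting run. Conversely, a halting run with counter values $c^h_t$, where $c^0_t=0$, gives the good candidate $m^h_t=1+tW+2c^h_t$ for large $W$. So a good candidate exists iff the machine halts.

Call the columns of $J^h_t$ other than $o^h_t$ *checked*. By (C4), the midpoint of each interval is a column. A candidate is therefore good iff no checked column is the midpoint of its interval.

⟨Parameter words⟩ Group the intervals into nine classes by $h$ and $t\bmod3$. The intervals in one class are disjoint. Encode a candidate as a word $\mu$ whose letter at column $j$ records

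- the markers at $j$;
- the values $\tau_{t-1}$, $\tau_t$, and $t\bmod 3$, where defined, for the last $t$ with $m^0_t\le j$;
- for each class, whether $j$ begins an interval, ends one, directly follows one, or is checked.

Conditions (C1)–(C4) and the consistency of these labels can be tested by a finite automaton. Let $L$ be the resulting regular language.

⟨Testing midpoints⟩ Give each class two rows, whose segments are the intervals of the class and the gaps between them. The layer $K$ applies $F$ to the first row and $F^\dagger$ to the second. The basis state $\psi_\mu$ has a $1$ at the beginning of each interval in the first row, a $1$ at the end of each interval in the second row, and $0$ elsewhere.

Then $K\psi$ is a product state. At column $j$ of an interval $[i,i']$, the two rows hold

$$\tfrac12\big(|0\rangle+e(2^{i-j-1})|1\rangle\big)\otimes\big(|0\rangle+e(-2^{j-i'-1})|1\rangle\big).$$

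The inner product of this state with $\chi=(|00\rangle-|11\rangle)/\sqrt2$ is

$$\frac{1-e(2^{i-j-1}-2^{j-i'-1})}{2\sqrt2}.$$

Its modulus is less than $1$, and it is zero iff $j-i=i'-j$.

Let $Q$ project the two qubits of each class onto $\chi$ at every column checked for that class. There is at least one checked column, so $\|QK\psi\|<1$. Moreover, $QK\psi\ne0$ iff the candidate is good.

⟨The circuits⟩ The reflections $I-2Q$ and $U=I-2|\psi\rangle\langle\psi|$ are ladders, since each is a linear combination of two columnwise tensor products. Put $C=K^\dagger(I-2Q)K$. Then $C\psi=\psi$ iff $QK\psi=0$. The triple in (2) thus holds iff the machine does not halt.

Both $C$ and $U$ are involutions, so $(CU)^2=I$ iff they commute. They commute iff $\psi$ is an eigenvector of the projector $K^\dagger QK$, that is, iff $\|QK\psi\|\in\{0,1\}$. Since this norm is less than $1$, the four-layer circuit $(CU)^2$ is the identity for all $\mu\in L$ iff the machine does not halt. □

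### 7.4 Discussion

For triples, Corollary 13 and Theorem 15 give the exact threshold in the number of layers. For equivalence, the case of three layers remains open.

The proof of Theorem 15 needs segments. We do not know whether equivalence is decidable for arbitrarily many unsegmented QFTs outside the cases above.

Our procedures decide exact identities, and do not address inequalities such as bounds on success probabilities. We have not implemented them, and the termination proof gives no complexity bound. The lower bound of Theorem 10 concerns general PAs and may not apply to those arising from circuits.

## 8 RELATED WORK

*Automata for quantum circuits.* The closest works are [1, 2, 9]. LSTAs [1] have finitely many amplitudes, and their inclusion problem is EXPSPACE-complete [6]. Synchronized weighted tree automata [2] and the weighted automata of [9] support efficient parameterized checks, but by Theorem 10 they cannot represent the QFT family. To handle the QFT, the authors of [1, Section 8.3] proposed letting leaves depend on the current basis state. Our registers can be seen as a form of that proposal for which equality is decidable.

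*Deductive and fixed-size verification.* The QFT has been proved correct for all sizes with user guidance, for example in Qbricks [7] and QEDIA [18]. QSynth [12] uses SMT solvers to verify recursive programs, including the QFT, but is not a complete decision procedure. Path-sum methods [3, 16] handle Fourier circuits of a fixed size automatically. Approximate matrix product representations of the QFT without its swaps are studied in [8], whereas ours is exact and independent of $n$.

*Zeroness by stabilizing chains.* Algorithm 1 follows a known pattern. The chain consists of vector spaces for weighted automata [20]. It consists of polynomial ideals or algebraic sets for polynomial systems [22], tree-to-string transducers [21], and polynomial automata [5]. Our contribution to this pattern is to use analytic sets over a compact box, where successive steps need ever finer roots of the weights, and to keep each comparison decidable.
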